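\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Wy}{\mathsf{W}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine $W$-algebras are determined by their $C_2$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

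\begin{abstract}
Let $f$ be a non-principal nilpotent element of a simple Lie algebra $\g$, outside a short list of exceptions which occur only in non-simply-laced types. We prove that every conformal vertex algebra whose $C_2$-algebra is the Poisson algebra of the Slodowy slice $S_f$ is the affine $W$-algebra $W^k(\g,f)$, for a unique level $k$. The same holds for freely generated vertex algebras, conformal or not, and this classifies the strict chiral quantizations of $S_f$. More generally, if $S_f$ is a factor of the associated scheme of a freely generated vertex algebra, then $W^k(\g,f)$ is a subalgebra, and a tensor factor when $k$ is not critical. The proofs rest on a computation of the low degree variational Poisson cohomology of the arc space of $S_f$ from the topology of Springer fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The cohomology of vertex algebras was defined in \cite{BDSHK19}. Bakalov, De Sole and Kac showed in \cite{BDSK21} how to compute it: one filters the vertex algebra and starts from the variational cohomology of the associated graded Poisson vertex algebra (PVA). The second cohomology describes the vertex algebras that are infinitesimally close to a given one. Behind it stands a global problem, posed in \cite{DSK05}: to classify the vertex algebras that are freely generated by finitely many fields. The main examples are the affine $W$-algebras $W^k(\g,f)$ of \cite{FF90,KRW03}, and one would like to know when a vertex algebra is forced to be one of them.

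Recall that Zhu's $C_2$-algebra of a graded vertex algebra $V$ is the graded Poisson algebra
\begin{equation}\label{eq:C2}
R_V=V/V_{(-2)}V\,,\qquad \bar a\,\bar b=\overline{a_{(-1)}b}\,,\qquad \{\bar a,\bar b\}=\overline{a_{(0)}b}\,.
\end{equation}
It records only the simple poles of the operator product expansions, and only modulo derivatives. For a simple Lie algebra $\g$ and an $\mf{sl}_2$-triple $(e,h,f)$ in $\g$, one has \cite{DSK06,Ara15}
\begin{equation}\label{eq:RW}
R_{W^k(\g,f)}\simeq\C[S_f]\,,\qquad S_f=f+\g^e\,,
\end{equation}
for every $k\in\C$. Here the Slodowy slice $S_f$ carries the Kazhdan grading. A freely generated vertex algebra with this $C_2$-algebra is called a graded strict chiral quantization of $S_f$ (cf.\ \cite{Ara18}).

In this paper we prove a converse to \eqref{eq:RW}. We call the pair $(\g,f)$ \emph{versal} if $f$ is not principal and does not belong to the following list:
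\begin{equation}\label{eq:list}
\begin{array}{ll}
B_n,\ F_4: & \text{the subregular orbit;}\\
C_n: & \text{the orbits with two Jordan blocks;}\\
G_2: & \text{the orbits of dimension $8$ and $10$.}
\end{array}
\end{equation}
In types $A,D,E$ every non-principal $f$ is allowed. By a theorem of Lehn, Namikawa and Sorger \cite{LNS12}, a non-principal pair is versal exactly when $S_f$ is the universal Poisson deformation of its intersection with the nilpotent cone.

\begin{theorem}\label{thm:main}
Let $(\g,f)$ be versal, and let $V$ be a graded vertex algebra with an isomorphism of graded Poisson algebras $R_V\simeq\C[S_f]$. Assume that $V$ is conformal, or that $V$ is freely generated. Then there are a unique $k\in\C$ and a unique isomorphism of graded vertex algebras
$$W^k(\g,f)\simeq V$$
inducing the given isomorphism of $C_2$-algebras.
\end{theorem}

Thus the simple poles determine all the operator product expansions up to one parameter. We do not assume that $V$ is simple, that it belongs to a family, or that its central charge is generic. For example, the total space of the semiuniversal deformation of a Kleinian singularity has no graded strict chiral quantizations other than the subregular $W$-algebras. Theorem \ref{thm:main} has a relative form, which resembles the Levi decomposition of a Lie algebra.

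\begin{theorem}\label{thm:levi}
Let $(\g,f)$ be versal, and let $V$ be a freely generated graded vertex algebra with $R_V\simeq\C[S_f]\otimes A$, for some graded Poisson algebra $A$.
\begin{enumerate}[(a)]
\item There are a unique $k\in\C$ and a unique graded homomorphism $W^k(\g,f)\to V$ inducing the inclusion $\C[S_f]\subset R_V$. It is injective.
\item If $k\neq-h^\vee$, then $V\simeq W^k(\g,f)\otimes V'$, where $V'$ is the commutant of $W^k(\g,f)$, and $R_{V'}\simeq A$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. For associative algebras, the filtered quantizations of a conical symplectic singularity were classified by Losev \cite{Los22}, following Namikawa \cite{Nam11}. It was deduced in \cite{ACET23} that the finite $W$-algebra is the universal quantization of the nilpotent part of $S_f$ precisely for the versal pairs. Theorem \ref{thm:main} is a chiral counterpart of that result. For vertex algebras, uniqueness theorems were obtained by solving Jacobi identities: for minimal $W$-algebras in \cite{ACKL17}, and for $W$-algebras of hook type, given their affine coset, in \cite{CL22}. The approach of Bowcock and Watts \cite{BW92} applies to families that have a classical limit at large central charge. Chiral quantizations of cotangent bundles were classified in \cite{GMS04}. Butson and Nair \cite{BN26} set up an order-by-order obstruction theory for chiral quantizations, and showed that for affine symplectic varieties it is governed by de Rham cohomology; see also \cite{Bou20}. The Poisson bracket of $S_f$ is degenerate and has non-constant rank, so these last results do not apply to it.

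Our proof follows the strategy of \cite{BDSK21}. The associated graded of a strict chiral quantization of $S_f$ is the PVA $\mc V=\C[JS_f]$ of functions on the arc space, and two quantizations can be compared order by order by means of the variational cohomology of $\mc V$. The main step is to compute the part of this cohomology that matters. It is graded by the Kazhdan degree, and only the degrees $\leq0$ are involved.

\begin{theorem}\label{thm:coh}
Let $(\g,f)$ be versal. In Kazhdan degrees $\leq0$, the space $H^1_{\PV}(\mc V)$ is zero, and the space $H^2_{\PV}(\mc V)$ is one-dimensional and is spanned by the variation of the level.
\end{theorem}

To prove this, we write the basic complex of $\mc V$ as the $G[[t]]$-invariant part of the relative de Rham complex of the map of arc spaces induced by
\begin{equation}\label{eq:mu}
\mu\colon G\times S_f\to\g\,,\qquad (g,s)\mapsto\Ad_gs\,.
\end{equation}
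This is the idea of Crainic's proof of the van Est theorem \cite{Cra03}, but the hypotheses of that theorem fail here, since $\mu$ need not be surjective and its fibers jump. We show instead that the fibers lose at most one degree of rational connectivity per codimension, and that this is enough. The list \eqref{eq:list} enters through the second cohomology of the Springer fiber.

In the last section we derive that $W^k(\g,f)$ is determined by its Zhu algebra up to the level, and that its automorphisms are those of the slice. Theorem \ref{thm:main} is false for principal $f$, and we leave the pairs \eqref{eq:list} open.

The base field is $\C$, all vertex algebras are purely even, and the cohomology of a variety has complex coefficients.

\section{Basic definitions}\label{sec:2}

This section fixes notation and collects the known facts that we use.

\subsection{The Li filtration}\label{sec:2.1}

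A vertex algebra $V$ is \emph{graded} if $V=\bigoplus_{\Delta\in\frac12\mathbb Z_+}V_\Delta$, with $V_0=\C\vac$ and $(V_\Delta)_{(n)}V_{\Delta'}\subset V_{\Delta+\Delta'-n-1}$. We call $\Delta$ the \emph{weight} and denote the grading operator by $\mathsf H$. We call $V$ \emph{conformal} if it has a Virasoro element $L$ with $L_{(0)}=\partial$ and $L_{(1)}=\mathsf H$.

The Li filtration \cite{Li05} is the decreasing filtration in which $F^p=F^pV$ is spanned by the products ${:}(\partial^{n_1}a_1)\cdots(\partial^{n_s}a_s){:}$ with $\sum n_j\geq p$. We have $F^p=V$ for $p\leq0$, $F^pV_\Delta=0$ for $p>\Delta$, and
\begin{equation}\label{eq:li}
\partial F^p\subset F^{p+1}\,,\qquad {:}F^pF^q{:}\subset F^{p+q}\,,\qquad (F^p)_{(n)}F^q\subset F^{p+q-n}\quad(n\geq0)\,.
\end{equation}
The associated graded $\gr V$ is a PVA, and $\gr^0V=R_V$.

For a commutative superalgebra $A$, let $JA$ be the differential algebra freely generated by $A$. Then $J\C[X]=\C[JX]$, where $JX$ is the arc space of $X$. We write $a^{(n)}=\partial^na$. The \emph{order} is the grading of $JA$ by the number of derivatives. If $A$ is graded by weight, we extend the weight so that $\partial$ raises it by $1$, and we put
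\begin{equation}\label{eq:degree}
\text{degree}=\text{weight}-\text{order}\,.
\end{equation}
If $A$ is Poisson, then $JA$ is a PVA with $\{a_\lambda b\}=\{a,b\}$ for $a,b\in A$. There is a surjective PVA homomorphism \cite{Li05,Ara12}
\begin{equation}\label{eq:surj}
JR_V\twoheadrightarrow\gr V\,.
\end{equation}
By \emph{freely generated} we always mean freely generated by finitely many homogeneous elements. This holds if and only if $R_V$ is a polynomial algebra in finitely many variables and \eqref{eq:surj} is bijective. In this case, if $v_i$ are homogeneous lifts of the variables, the ordered monomials in the $\partial^nv_i$ form a basis of $V$, and those with at least $p$ derivatives form a basis of $F^pV$.

\subsection{Slodowy slices}\label{sec:2.2}

Let $G$ be the adjoint group of $\g$, let $\h$ be a Cartan subalgebra, $\Wy$ the Weyl group, $\mc B$ the flag variety, and $\chi\colon\g\to\h/\Wy$ the adjoint quotient. We identify $\g=\g^*$ and $\h=\h^*$ by the normalized invariant form $(\cdot|\cdot)$. Put
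$$S=S_f\,,\qquad R=\C[S]\,,\qquad Z=\C[\g]^G\,,\qquad P(x)=\tfrac12(x|x)\in Z\,,$$
where $f=0$ is allowed. We fix linear coordinates $u_i$ on $S$, homogeneous of Kazhdan weights $\Delta_i\geq1$. The Poisson bracket $\pi_{ij}=\{u_i,u_j\}$ of \cite{GG02} has weight $-1$. We use the following facts.

\begin{enumerate}[S1]
\item The map $\chi|_S$ is flat and surjective. Its fibers are irreducible, and their smooth points are the regular elements of $\g$ that they contain \cite{Pre02}. These smooth loci are symplectic leaves, and the Poisson center of $R$ is $Z$ (see \cite{AM21}).
\item The variety $M=G\times S\subset T^*G$ is symplectic, and the projection $M\to S$ is Poisson for a suitable sign of the symplectic form. Left translation by $G$ is Hamiltonian, and its moment map \eqref{eq:mu} is smooth (see \cite{Los10,Ara18}). The $\C^\times$-action
\begin{equation}\label{eq:action}
t\cdot(g,s)=(g\,t^{-h},\,t^2\Ad_{t^h}s)
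\end{equation}
commutes with $G$. It multiplies $\mu$ and the symplectic form by $t^2$, and $u_i$ by $t^{2\Delta_i}$.
\item Let $\widetilde\g\to\g$ be the Grothendieck--Springer resolution and $\widetilde S\subset\widetilde\g$ the preimage of $S$. The natural map $\widetilde S\to\h$ is a trivial $C^\infty$ bundle \cite[4.2]{Slo80}. Its fiber $\widetilde S_\nu$ over $\nu\in\h$ resolves $S\cap\chi^{-1}(\chi(\nu))$, and $H^*(\widetilde S_\nu)\simeq H^*(\mc B_f)$, compatibly with pullback from $\mc B$. Here $\mc B_f$ is the Springer fiber, and $H^1(\mc B_f)=0$ by \cite{DLP88}.
\item If $(\g,f)$ is versal, the restriction $\h^*=H^2(\mc B)\to H^2(\mc B_f)$ is an isomorphism \cite[Theorem 1.3]{LNS12}.
\end{enumerate}

\subsection{Affine $W$-algebras}\label{sec:2.3}

For every $k$, the algebra $W^k=W^k(\g,f)$, with the grading defined by $h/2$, is freely generated and satisfies \eqref{eq:RW}; see \cite{KW04,DSK06,Ara15}. For $k\neq-h^\vee$ it is conformal. Its Virasoro element $L$ is represented by the Sugawara element plus terms containing a derivative \cite{KRW03}, so $\tilde P=(k+h^\vee)L$ is a lift of $P\in R$. For $k=-h^\vee$, the Segal--Sugawara element gives a central lift $\tilde P$ of $P$. In both cases
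\begin{equation}\label{eq:sugawara}
\tilde P_{(1)}\tilde P=2(k+h^\vee)\tilde P\,.
\end{equation}

\section{Relative de Rham cohomology of the moment map}\label{sec:3}

In this section we study the fibers $M_x=\mu^{-1}(x)$. Note that $M_x$ is a principal bundle over $S\cap Gx$, with structure group the centralizer $G_x$. We call a semisimple element \emph{subregular} if its centralizer has semisimple rank one.

\begin{lemma}\label{lem:image}
If $f$ is not principal, then $\mu(M)$ contains all regular elements and all subregular semisimple elements. Its complement has codimension at least $4$.
\end{lemma}
\begin{proof}
By S2 the set $\mu(M)$ is open, and stable under $G$ and dilations. It contains the regular elements by S1. Let $x$ be subregular semisimple. If $x=0$, then $\g=\mf{sl}_2$ and $f=0$, and the claim is trivial. Otherwise, $\chi$ maps the cone $\overline{\C^\times Gx}$ onto the curve $\C^\times\chi(x)\cup\{0\}$. Hence its intersection with the nilpotent cone $\mc N$ is cut out by one equation, and has dimension $\dim Gx=\dim\mc N-2$. This intersection is therefore the closure of the subregular nilpotent orbit, which contains $f$. Since $\mu(M)$ is a neighborhood of $f$, it meets $\C^\times Gx$, and so it contains $x$.

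Any remaining element is non-regular, and the centralizer of its semisimple part has semisimple rank $m\geq2$. For fixed $m$, such elements form a set of codimension at least $m+2$.
\end{proof}

We write $\widetilde H^j$ for reduced cohomology, with $\widetilde H^{-1}(\emptyset)=\C$.

\begin{proposition}\label{prop:fibers}
Let $(\g,f)$ be versal and $c\in\{0,1,2,3\}$. For $x$ outside a closed subset of $\g$ of codimension $>c$, we have $\widetilde H^j(M_x)=0$ for all $j\leq2-c$.
\end{proposition}
\begin{proof}
The case $c=3$ is Lemma \ref{lem:image}. The non-regular elements have codimension $3$, so in the other cases we may assume that $x$ is regular. Then $G_x$ is connected \cite{Kos63}, and $U=S\cap Gx$ is irreducible by S1. Hence $M_x$ is connected, which settles $c=2$.

For $c=0$ we may take $x=\nu\in\h$ regular. Then $U=\widetilde S_\nu$, and $M_x\to U$ is a torus bundle whose Chern class is the restriction map $\h^*\to H^2(\widetilde S_\nu)$. The Leray spectral sequence has $E_2^{a,b}=H^a(U)\otimes\bigwedge^b\h^*$. By S3 and S4, we have $E_2^{1,b}=0$, and $d_2\colon E_2^{0,1}\to E_2^{2,0}$ is bijective. Since $d_2$ is a derivation, it is injective on $E_2^{0,2}$. Thus $H^1(M_x)=H^2(M_x)=0$.

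For $c=1$ it remains to treat a regular $x$ whose semisimple part $\nu\in\h$ is subregular. The fiber of $\widetilde\g\to\h$ over $\nu$ is
$$\widetilde\g_\nu\simeq G\times^{G_\nu}T^*\mathbb P^1\,,$$
and $Gx$ is the complement of the divisor $G\times^{G_\nu}\mathbb P^1$. The map $G\times\widetilde S_\nu\to\widetilde\g_\nu$ is smooth, being a base change of $\mu$. Hence $\widetilde S_\nu\setminus U$ is a smooth divisor. Its components $E_j$ are disjoint, each contains a curve $\ell_j\simeq\mathbb P^1$ contracted in $S$, and $E_i\cdot\ell_j=-2\delta_{ij}$. In particular, the classes $[E_j]$ are linearly independent. The Gysin sequence
$$0=H^1(\widetilde S_\nu)\to H^1(U)\to\bigoplus_j\C[E_j]\to H^2(\widetilde S_\nu)\to H^2(U)$$
gives $H^1(U)=0$. So $H^1(M_x)$ is the kernel of the Chern class map $H^1(G_x)\to H^2(U)$.

The group $G_x$ is the product of the center of $G_\nu$ and an additive group. Thus $H^1(G_x)$ is the subspace of $\h^*$ spanned by the characters of $G_\nu$. The Chern class of an element $\eta$ of this subspace is the restriction to $U$ of the class $\eta\in\h^*\simeq H^2(\widetilde S_\nu)$, and $\eta\cdot\ell_j=0$ for all $j$. If $\eta|_U=0$, then $\eta=\sum n_j[E_j]$, and intersecting with $\ell_j$ gives $n_j=0$. Hence $\eta=0$ and $H^1(M_x)=0$.
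\end{proof}

Let $\Omega$ be the algebra of relative differential forms of $\mu\colon M\to\g$, and put $\mc H^b=H^b(\Omega)$. This is a $\C[\g]$-module with the Gauss--Manin connection $\nabla$. A vector field on $\g$ acts on it by the Lie derivative along any lift to $M$.

\begin{corollary}\label{cor:dR}
Let $(\g,f)$ be versal. Then $\mc H^0=\C[\g]$ and $\mc H^1=\mc H^2=0$, and the space of horizontal elements of $\mc H^3$ is one-dimensional.
\end{corollary}
\begin{proof}
The first claim follows from Proposition \ref{prop:fibers} and Lemma \ref{lem:app}. Consider the spectral sequence $H^a_{\rm dR}(\g,\mc H^b)\Rightarrow H^{a+b}_{\rm dR}(M)$ of \cite{KO68}. Its rows $b=1,2$ vanish, and its row $b=0$ is concentrated at $a=0$. Hence $H^0_{\rm dR}(\g,\mc H^3)\simeq H^3(M)=H^3(G)=\C$.
\end{proof}

\section{Variational PVA cohomology of the arc space of a slice}\label{sec:4}

Throughout this section $(\g,f)$ is versal and $\mc V=JR$. We also fix a polynomial algebra $A$ on finitely many variables of positive weights, possibly $A=\C$. We put $\mc A=JA$, and view $\mc V\otimes\mc A$ as a $\mc V$-module through the first factor.

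\subsection{The basic complex}\label{sec:4.1}

Let $C_0=R\otimes\bigwedge(\theta_i)$ be the Poisson cohomology complex of $S$, with differential
\begin{equation}\label{eq:lich}
du_j=\sum_i\pi_{ij}\theta_i\,,\qquad d\theta_l=-\frac12\sum_{i,j}\frac{\partial\pi_{ij}}{\partial u_l}\theta_i\theta_j\,.
\end{equation}
Let $C=JC_0$, and extend $d$ to an odd derivation commuting with $\partial$. We give $\theta_i$ the weight $1-\Delta_i$. Then $d$ preserves weight, order and degree.

Recall that a basic $n$-cochain of $\mc V$ with values in a module $\mc M$ is a skewsymmetric map $\mc V^{\otimes n}\to\mc M[\lambda_1,\dots,\lambda_n]$ that satisfies sesquilinearity and the Leibniz rule in each argument. The variational complex is the quotient of the basic complex by the image of $\partial+\lambda_1+\dots+\lambda_n$; see \cite{DSK13,BDSK20}. A cochain is determined by its values on the $u_i$, which are arbitrary apart from skewsymmetry. We encode the value $m\lambda_1^{k_1}\cdots\lambda_n^{k_n}$ on $(u_{i_1},\dots,u_{i_n})$ by $\frac1{n!}m\,\theta_{i_1}^{(k_1)}\cdots\theta_{i_n}^{(k_n)}$. Since $\{{u_i}_\lambda u_j\}=\pi_{ij}$, the differential becomes \eqref{eq:lich}. Thus $C\otimes\mc A$ is the basic complex with values in $\mc V\otimes\mc A$, and
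\begin{equation}\label{eq:var}
H^n_{\PV}(\mc V,\mc V\otimes\mc A)=H^n\bigl(C\otimes\mc A/\partial(C\otimes\mc A)\bigr)\,.
\end{equation}
The Kazhdan degree in Theorem \ref{thm:coh} is the degree \eqref{eq:degree} on this complex.

\subsection{Descent along the moment map}\label{sec:4.2}

The group $JG=G[[t]]$ acts on $\C[J\g]$. We write $H^n(JG,\cdot)$ for its cohomology as an affine group scheme.

\begin{theorem}\label{thm:descent}
We have $H^n(C)\simeq H^n(JG,\C[J\g])$ for $n\leq2$. In degrees $\leq0$, the spaces $H^1(C)$ and $H^2(C)$ vanish.
\end{theorem}
\begin{proof}
By S2, the Hamiltonian vector fields $\xi_i$ of the functions $u_i$ on $M$ form a $G$-invariant frame of $\Ker d\mu$. They satisfy
$$\xi_i(u_j)=\pi_{ij}\,,\qquad [\xi_i,\xi_j]=\sum_l\frac{\partial\pi_{ij}}{\partial u_l}\xi_l\,.$$
So the dual coframe satisfies \eqref{eq:lich}, and we may identify it with $(\theta_i)$. Then $\Omega=\C[G]\otimes C_0$, and $C_0=\Omega^G$ is a subcomplex. Passing to arcs, we obtain the complex
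$$K=J\Omega=\C[JG]\otimes C\,,\qquad K^{JG}=C\,.$$
The group $JG$ acts by left translation on the first factor, so the terms of $K$ are injective $JG$-modules.

On the other hand, $K$ is the relative de Rham complex of $JM\to J\g$. Since $\mu$ is smooth, $JM\to M\times_\g J\g$ is the limit of a tower of torsors under vector bundles. These torsors are trivial because all the schemes are affine. By the Poincar\'e lemma, and because $\C[J\g]$ is free over $\C[\g]$,
$$H^b(K)=\C[J\g]\otimes_{\C[\g]}\mc H^b\,.$$
Corollary \ref{cor:dR} now shows that
$$0\to\C[J\g]\to K^0\to K^1\to K^2\to K^3$$
is exact. It is thus the beginning of an injective resolution, and taking invariants proves the first claim.

The action \eqref{eq:action} on $K$ commutes with $JG$ and $d$. It multiplies $\theta_i$ by $t^{2-2\Delta_i}$, so it acts on the degree $w$ part of $C$ by $t^{2w}$. It acts on all generators of $\C[J\g]$ by $t^2$. Therefore the part of $H^n(C)$ of degree $\leq0$ is $H^n(JG,\C)=H^n(t\g[t],\C)^\g$ for $n\leq2$. This vanishes for $n>0$ by \cite{GL76}.
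\end{proof}

The case $n=0$ of Theorem \ref{thm:descent} is the description of the center of $\mc V$ in \cite{AM21}.

\subsection{From basic to variational cohomology}\label{sec:4.3}

\begin{lemma}\label{lem:torsion}
The kernel of $\partial$ on $H^3(C\otimes\mc A)$ has dimension at most $1$ and lies in order $0$.
\end{lemma}
\begin{proof}
Let $\mathsf N$ be the operator of the grading by order on $C\otimes\mc A$. Let $\delta$ be the derivation with $\delta y^{(n)}=n(n-1)y^{(n-1)}$, for each generator $y$ of $C_0\otimes A$. Then $[\delta,\partial]=2\mathsf N$, so $\partial,\mathsf N,\delta$ span a copy of $\mf{sl}_2$. The derivation $[\delta,d]$ commutes with $\partial$ and vanishes in order $0$, so it is zero. Hence $\mf{sl}_2$ acts on the cohomology, with $\delta$ locally nilpotent. A nonzero class of order $p$ killed by $\partial$ generates a finite-dimensional module, which contains a nonzero class of order $-p$. Thus $p=0$.

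Let $x\in H^3(C_0)\otimes A$ be killed by $\partial$. The components of $\partial x$ of order $1$ in $C$ and of order $1$ in $\mc A$ vanish separately. So $x\in H^3(C_0)\otimes1$. As $G$ is reductive, $H^3(C_0)=(\mc H^3)^G\subset\mc H^3$.

The order $1$ part $K_1$ of $K=J\Omega$ is the module of K\"ahler differentials of the superalgebra $\Omega$, with universal derivation $\partial$. Let $\xi$ be a lift to $M$ of a vector field on $\g$. The Lie derivative $\mc L_\xi$ is an even derivation of $\Omega$, so $\mc L_\xi=\iota\circ\partial$ for an $\Omega$-linear map $\iota\colon K_1\to\Omega$. The map $\iota$ commutes with $d$, since $\mc L_\xi$ and $\partial$ do. Hence $\partial x=0$ implies $\nabla x=0$, and Corollary \ref{cor:dR} applies.
\end{proof}

\begin{theorem}\label{thm:var}
In degrees $\leq0$, the space $H^1_{\PV}(\mc V,\mc V\otimes\mc A)$ is zero, and the space $H^2_{\PV}(\mc V,\mc V\otimes\mc A)$ has dimension at most $1$ and lies in order $1$.
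\end{theorem}
\begin{proof}
The kernel of $\partial$ on $C\otimes\mc A$ consists of the constants. So \eqref{eq:var} gives, for $n\geq1$, an exact sequence
$$H^n(C\otimes\mc A)\to H^n_{\PV}(\mc V,\mc V\otimes\mc A)\to H^{n+1}(C\otimes\mc A)\xrightarrow{\ \partial\ }H^{n+1}(C\otimes\mc A)\,.$$
The middle map preserves the degree and lowers the order by $1$. The degrees of $\mc A$ are non-negative. Hence, by Theorem \ref{thm:descent}, $H^n(C\otimes\mc A)=H^n(C)\otimes\mc A$ vanishes in degrees $\leq0$ for $n=1,2$. It remains to apply Lemma \ref{lem:torsion}.
\end{proof}

\section{Casimir elements and free generation}\label{sec:5}

Here we attach a level to a vertex algebra as in Theorem \ref{thm:main}, and reduce the conformal case to the freely generated one.

\begin{lemma}\label{lem:cas}
Let $V$ be a graded vertex algebra, let $Q$ lie in the Poisson center of $R_V$, and let $\tilde Q\in V$ be a lift of $Q$.
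\begin{enumerate}[(a)]
\item For $n\geq0$, the operator $\tilde Q_{(n+1)}$ induces a derivation $D_n$ of the algebra $\gr V$. It lowers the order by $n$, and $D_na^{(n)}=(n+1)!\,D_0a$ for $a\in R_V$.
\item The formula $\langle Q,Q'\rangle=\overline{\tilde Q_{(1)}\tilde Q'}=D_0Q'$ defines a symmetric biderivation of weight $-2$ of the Poisson center of $R_V$. It does not depend on the lifts.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:surj}, $Q$ is central in the PVA $\gr V$. Hence $\tilde Q_{(j)}F^q\subset F^{q-j+1}$ for $j\geq0$, and $D_n$ is well defined. For $a\in F^q$ and $b\in F^r$ we have
$$\tilde Q_{(n+1)}{:}ab{:}={:}(\tilde Q_{(n+1)}a)b{:}+{:}a(\tilde Q_{(n+1)}b){:}+\sum_{j=0}^n\binom{n+1}j(\tilde Q_{(j)}a)_{(n-j)}b\,.$$
The sum lies in $F^{q+r-n+1}$ by \eqref{eq:li}, so $D_n$ is a derivation. The last formula in (a) follows by induction from $[D_n,\partial]=(n+1)D_{n-1}$.

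By skewsymmetry, $a_{(1)}b\equiv b_{(1)}a$ modulo $F^1$. So $\langle\cdot,\cdot\rangle$ is symmetric. By (a), it is a derivation in $Q'$ and is independent of the lift of $Q'$, and hence the same holds for $Q$. Finally, for $a\in V$,
$$a_{(0)}(\tilde Q_{(1)}\tilde Q')=(a_{(0)}\tilde Q)_{(1)}\tilde Q'+\tilde Q_{(1)}(a_{(0)}\tilde Q')\,.$$
Both terms lie in $F^1$, because $a_{(0)}\tilde Q$ and $a_{(0)}\tilde Q'$ do, and $\tilde Q_{(1)},\tilde Q'_{(1)}$ preserve $F^1$. Thus $\langle Q,Q'\rangle$ is central.
\end{proof}

\begin{definition}\label{def:kappa}
Suppose that $R_V=R\otimes A$ as graded Poisson algebras. The image of $\langle P,P\rangle\in Z\otimes A$ under the projection $R\otimes A\to R$ is an element of $Z$ of weight $2$. We write it as $2\kappa(V)P$, with $\kappa(V)\in\C$.
\end{definition}

By \eqref{eq:sugawara}, we have
\begin{equation}\label{eq:kappaW}
\kappa(W^k)=k+h^\vee\,.
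\end{equation}

\begin{proposition}\label{prop:free}
Let $f$ be non-principal, and let $V$ be a conformal vertex algebra with $R_V=R$. Then $\kappa(V)\neq0$, and $V$ is freely generated.
\end{proposition}
\begin{proof}
The class $\bar L\in R$ of the Virasoro element is central, and $\langle\bar L,P\rangle=2P$. Since $\bar L$ is a multiple of $P$, we get $\kappa(V)\neq0$.

We claim that on $Z=\C[\h]^\Wy$
\begin{equation}\label{eq:metric}
\langle Q,Q'\rangle=\kappa(V)\,(dQ|dQ')\,.
\end{equation}
The vector field $\langle Q,\cdot\rangle$ on $\h/\Wy$ lifts to the vector field $D_0$ on $S$. Let $\nu\in\h$ be subregular, with $\alpha(\nu)=0$ for a root $\alpha$. By Lemma \ref{lem:image}, $S$ contains a conjugate of $\nu$. The differential of an invariant polynomial at $\nu$ vanishes on $[\g,\nu]$ and on $[\g^\nu,\g^\nu]$, so the image of $d\chi_\nu$ is $d\chi_\nu(\Ker\alpha)$. Hence $\langle Q,\cdot\rangle$ is tangent to the discriminant at $\chi(\nu)$.

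Near $\chi(\nu)$, take as coordinates $\alpha^2$ and linear functions $z_j$ on $\h$ orthogonal to $\alpha$. By tangency, $\langle\alpha^2,\alpha^2\rangle$ and $\langle\alpha^2,z_j\rangle$ are divisible by $\alpha^2$. Therefore the pullback of $\langle\cdot,\cdot\rangle$ to $\h$ is regular at $\nu$. Being regular in codimension one, it is polynomial. It has weight $-2$, so its coefficients are constant, and it is $\Wy$-invariant. This proves \eqref{eq:metric}.

By S1 and \eqref{eq:metric}, the Hamiltonian vector fields and the fields $D_0$, for $Q\in Z$, span the tangent space of $S$ at a general point. Let $\xi$ be one of these fields and let $n\geq1$. Then $\gr V$ has a derivation that kills $u_i^{(m)}$ for $m<n$ and sends $u_i^{(n)}$ to $\xi(u_i)$. It is a multiple of $D_n$, or of $a_{(n)}$ if $\xi=\{a,\cdot\}$.

Suppose that \eqref{eq:surj} has a nonzero kernel. Choose $Y\neq0$ in the kernel involving only the $u_i^{(m)}$ with $m\leq n$, where $n$ is minimal, and having minimal degree in the $u_i^{(n)}$. Note that $n\geq1$. For each $\xi$ as above, the element $\sum_i\xi(u_i)\,\partial Y/\partial u_i^{(n)}$ lies in the kernel, and so it is zero by minimality. Hence all $\partial Y/\partial u_i^{(n)}$ vanish, a contradiction.
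\end{proof}

\section{Lifting Poisson homomorphisms}\label{sec:6}

In this section we prove Theorems \ref{thm:main}, \ref{thm:levi} and \ref{thm:coh}. Let $(\g,f)$ be versal, and let $V$ be freely generated with $R_V=R\otimes A$. Then $A$ is regular and positively graded, so it is a polynomial algebra, and $\gr V=\mc V\otimes\mc A$.

\subsection{The obstruction cocycles}\label{sec:6.1}

Obstruction theories of the following kind are standard (cf.\ \cite{BN26}). We give a direct account of the version we need.

Consider the Rees algebra $V_\hbar=\sum_{p\geq0}\hbar^{-p}(F^pV)[\hbar]\subset V[\hbar^{\pm1}]$. It is a vertex algebra over $\C[\hbar]$, with translation operator $\hbar^{-1}\partial$ and $n$-th products $\hbar^{n+1}a_{(n)}b$. By \eqref{eq:li}, its $\lambda$-bracket is divisible by $\hbar$, and we write it as $\hbar\{a_\lambda b\}$. The quotient $V_\hbar/\hbar V_\hbar$ is $\gr V$, and $\{a_\lambda b\}$ reduces to the PVA bracket. The Wick formula reads
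\begin{equation}\label{eq:wick}
\{a_\lambda{:}bc{:}\}={:}\{a_\lambda b\}c{:}+{:}b\{a_\lambda c\}{:}+\hbar\int_0^\lambda\{\{a_\lambda b\}_\sigma c\}\,d\sigma\,.
\end{equation}

Fix $k$, put $W=W^k$, and choose lifts $w_i\in W_{\Delta_i}$ of the $u_i$. Given lifts $v_i\in V_{\Delta_i}$ of the $u_i$, let $\Phi\colon W_\hbar\to V_\hbar$ be the $\C[\hbar]$-linear map sending each ordered monomial in the $w_i$ and their derivatives to the same monomial in the $v_i$. Modulo $\hbar$ it is the inclusion $\mc V\subset\mc V\otimes\mc A$. We say that $(v_i)$ is \emph{correct to order $p$} if
$$\{{v_i}_\lambda v_j\}\equiv\Phi\{{w_i}_\lambda w_j\}\mod\hbar^p\qquad\text{for all }i,j\,.$$
Every choice of lifts is correct to order $1$.

\begin{lemma}\label{lem:obs}
Let $(v_i)$ be correct to order $p\geq1$.
\begin{enumerate}[(a)]
\item The map $\Phi$ is a vertex algebra homomorphism modulo $\hbar^{p+1}$.
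\item The formula
$$\phi_\lambda(a,b)=\hbar^{-p}\bigl(\{{\Phi a}_\lambda\Phi b\}-\Phi\{a_\lambda b\}\bigr)\mod\hbar$$
defines a variational $2$-cocycle $\phi$ of $\mc V$ with values in $\mc V\otimes\mc A$, of order $p$ and degree $1-p$.
\item If $y_i\in F^pV_{\Delta_i}$, then $(v_i+y_i)$ is correct to order $p$. Its cocycle is $\phi+d\psi$, where $\psi$ is the $1$-cochain sending $u_i$ to the class of $y_i$ in $\gr^pV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $x_i=(w_i,v_i)$ in the direct product of $W_\hbar/\hbar^{p+1}$ and $V_\hbar/\hbar^{p+1}$. The ordered monomials in the $x_i$ and their derivatives span the graph of $\Phi$. By assumption, the coefficients of $[{x_i}_\lambda x_j]$ are combinations of such monomials. The weights of the generators in each of them add up to at most $\Delta_i+\Delta_j-1$. Under this condition the ordered monomials span a vertex subalgebra, by the usual induction on the sum of the weights (see \cite{DSK05} or \cite[Section 2.4]{BDSK21}; the argument holds over any commutative $\C$-algebra). So the graph of $\Phi$ is a subalgebra.

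(b) By (a), $\Phi$ respects $\{\cdot_\lambda\cdot\}$ modulo $\hbar^p$, and it respects the translation operators and normally ordered products modulo $\hbar^{p+1}$. Hence $\phi$ is well defined, sesquilinear and skewsymmetric. Compare \eqref{eq:wick} in $W_\hbar$ and $V_\hbar$ modulo $\hbar^{p+1}$. The integrals agree because of the factor $\hbar$, and we get the Leibniz rule for $\phi$. The same comparison for the Jacobi identities gives $d\phi=0$.

If $\lambda$ is given weight and order $1$, then $\phi_\lambda(u_i,u_j)$ has order $p$ and weight $\Delta_i+\Delta_j-1$. So, in the notation of Section \ref{sec:4.1}, $\phi$ has order $p$ and weight $1$.

(c) The new map is congruent to $\Phi+\hbar^p\psi$ modulo $\hbar^{p+1}$, where $\psi\colon\mc V\to\mc V\otimes\mc A$ is the derivation commuting with $\partial$ that extends the given values. Hence $\phi_\lambda(a,b)$ changes by $\{{\psi a}_\lambda b\}+\{a_\lambda\psi b\}-\psi\{a_\lambda b\}$.
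\end{proof}

For a variational $2$-cochain $\phi$, let $\ell(\phi)\in R$ be the projection to $R$ of the coefficient of $\lambda$ in $\phi_\lambda(P,P)$. Since $P$ is central in $\gr V$, the map $\ell$ vanishes on coboundaries. For the cocycle of Lemma \ref{lem:obs} with $p=1$, Definition \ref{def:kappa} and \eqref{eq:kappaW} give
\begin{equation}\label{eq:ell}
\ell(\phi)=2\bigl(\kappa(V)-k-h^\vee\bigr)P\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Take $V=W^{k+1}$ in \eqref{eq:ell}. We obtain a cocycle of degree $0$ with $\ell(\phi)=2P\neq0$, which is the variation of the level. Now apply Theorem \ref{thm:var} with $A=\C$.
\end{proof}

This cocycle can also be viewed as having values in $\mc V\otimes\mc A$. By Theorem \ref{thm:var}, it follows that $\ell$ is injective on the degree $\leq0$ part of $H^2_{\PV}(\mc V,\mc V\otimes\mc A)$.

\subsection{The embedding}\label{sec:6.2}

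\begin{proof}[Proof of Theorem \ref{thm:levi}(a)]
A homomorphism $W^k\to V$ inducing the inclusion $R\subset R_V$ preserves $\langle P,P\rangle$. So we must take $k=\kappa(V)-h^\vee$.

Suppose that $(v_i)$ is correct to order $p$, with cocycle $\phi$. If $p=1$, then $\phi$ is a coboundary by \eqref{eq:ell} and the injectivity of $\ell$. If $p\geq2$, it is a coboundary by Theorem \ref{thm:var}. In both cases $\phi=-d\psi$ for some $\psi$ of order $p$ and weight $1$, that is, with $\psi(u_i)\in\gr^pV_{\Delta_i}$. By Lemma \ref{lem:obs}(c), we can change the $v_i$ by elements of $F^pV_{\Delta_i}$ so that they become correct to order $p+1$.

Since $F^pV_{\Delta_i}=0$ for large $p$, this process stabilizes at lifts which are correct to all orders. By Lemma \ref{lem:obs}(a), $\Phi$ is then a homomorphism. Setting $\hbar=1$, we get a graded homomorphism $W^k\to V$. It is injective because its associated graded is.

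Suppose that two such homomorphisms differ on the $w_i$ by elements $y_i\in F^pV$, with $p\geq1$. By Lemma \ref{lem:obs}(c), the corresponding $\psi$ is a cocycle of degree $1-p\leq0$. By Theorem \ref{thm:var}, it is the coboundary of an element of $\mc V\otimes\mc A$ of degree $\leq0$. Such an element is constant, so $\psi=0$ and $y_i\in F^{p+1}V$. By induction, $y_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:free}, we may assume that $V$ is freely generated. Apply Theorem \ref{thm:levi}(a) with $A=\C$. The homomorphism $W^k\to V$ induces the identity on the associated graded, so it is bijective.
\end{proof}

\subsection{The splitting}\label{sec:6.3}

\begin{proof}[Proof of Theorem \ref{thm:levi}(b)]
We regard $W=W^k$ as a subalgebra of $V$, and denote by $L$ its Virasoro element. The operator $\mathsf H'=\mathsf H-L_{(1)}$ commutes with the action of $W$ and equals $\mathsf H$ on the commutant $V'$. It preserves each $F^qV_s$, because $\bar L$ is central in $R_V$.

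Fix a basis of $\mc A$ that is homogeneous for weight and order, and let $\mc A_{<s}$ be the part of $\mc A$ of weight $<s$. For each basis element $a$, of weight $s$ and order $q$, we will find
\begin{equation}\label{eq:hat}
\hat a\in V'\cap F^qV_s\quad\text{whose class in $\gr^qV$ lies in }\ a+\mc V\otimes\mc A_{<s}\,.
\end{equation}
We use induction on $s$. Let $N$ be the span of the ${:}w\hat b{:}$, where $w\in W$ and $b$ is a basis element of weight $<s$. This is a $W$-submodule on which $\mathsf H'$ has eigenvalues $<s$. By \eqref{eq:hat}, $\gr N=\mc V\otimes\mc A_{<s}$. Hence $\gr(V/N)=\mc V\otimes(\mc A/\mc A_{<s})$.

Let $v\in F^qV_s$ be any lift of $a$. We claim that $[w_\lambda v]\in N[\lambda]$ for all $w\in W$. Suppose not. Filter $(V/N)[\lambda]$ by giving $\lambda$ order $1$, and let $p$ be maximal such that the images of all $[{w_i}_\lambda v]$ lie in $F^p$. In the right Wick formula
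$$[{:}ww'{:}_\lambda v]={:}(e^{\partial\partial_\lambda}w)[w'_\lambda v]{:}+{:}(e^{\partial\partial_\lambda}w')[w_\lambda v]{:}+\int_0^\lambda[w'_\sigma[w_{\lambda-\sigma}v]]\,d\sigma\,,$$
the integral raises the filtration by $1$. It follows that the image of $[w_\lambda v]$ lies in $F^{p+r}$ for $w\in F^rW$, and that the leading terms define a nonzero basic $1$-cochain
$$\psi\in C^1\otimes(\mc A/\mc A_{<s})$$
of weight $s$. It is a cocycle by the Jacobi identity. Its components in $C^1$ have weight $\leq0$, and hence degree $\leq0$. By Theorem \ref{thm:descent}, $\psi=dm$ for some $m\in\mc V\otimes(\mc A/\mc A_{<s})$ of weight $s$. But such an $m$ lies in $1\otimes(\mc A/\mc A_{<s})$, so $dm=0$. This contradiction proves the claim.

In particular, $\mathsf H'v\equiv sv$ modulo $N$. Let $\hat a$ be the component of $v$ in the generalized eigenspace of $\mathsf H'$ with eigenvalue $s$. Then $\hat a\in F^qV_s$ and $\hat a-v\in N$. For $w\in W$ and $n\geq0$, the element $w_{(n)}\hat a$ lies both in $N$ and in that generalized eigenspace, so it is zero. This proves \eqref{eq:hat}.

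Let $V''\subset V'$ be the span of the $\hat a$. By \eqref{eq:hat}, the product map $W\otimes V''\to V$ is bijective. It is a map of $W$-modules, and $V'$ is killed by $L_{(1)}$, so $V'=V''$. Hence $V\simeq W\otimes V'$ as vertex algebras, and $R_V=R\otimes R_{V'}$. The subalgebra $R_{V'}$ Poisson commutes with $R$, so it lies in $Z\otimes A$. The projection $Z\otimes A\to A$ is Poisson, and it maps $R_{V'}$ isomorphically onto $A$.
\end{proof}

\section{Applications and limitations}\label{sec:7}

We give two consequences of Theorem \ref{thm:main}, and then discuss the hypotheses.

\subsection{Zhu algebras}

The $\mathsf H$-twisted Zhu algebra of $W^k(\g,f)$ is the finite $W$-algebra $U(\g,f)$ \cite{DSK06}. This statement has a converse.

\begin{corollary}
Let $(\g,f)$ be versal, and let $V$ be a freely generated graded vertex algebra. If the $\mathsf H$-twisted Zhu algebra of $V$ is isomorphic, as a filtered algebra, to $U(\g,f)$ with the Kazhdan filtration, then $V\simeq W^k(\g,f)$ for some $k$.
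\end{corollary}
\begin{proof}
The associated graded Poisson algebras are $R_V$, by \cite{DSK06}, and $\C[S_f]$, by \cite{Pre02,GG02}.
\end{proof}

\subsection{Isomorphisms and automorphisms}

\begin{corollary}
Let $(\g,f)$ be versal.
\begin{enumerate}[(a)]
\item The graded vertex algebras $W^k(\g,f)$, $k\in\C$, are pairwise non-isomorphic.
\item For every $k$, the graded automorphism group of $W^k(\g,f)$ maps isomorphically onto the group of graded Poisson automorphisms of $\C[S_f]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\sigma$ be a graded Poisson automorphism of $S$. Then $\sigma^*P=cP$ for some $c\neq0$, and we claim that $c=1$. Near a general point, the induced automorphism of $\h/\Wy$ lifts to a holomorphic map $\hat\sigma$ between open subsets of $\h$, and $\sigma$ gives symplectomorphisms $\widetilde S_\nu\to\widetilde S_{\hat\sigma(\nu)}$. Identify $H^2(\widetilde S_\nu)$ with $\h$ by S3 and S4. The symplectic form is the restriction of the Kirillov--Kostant form, so its class is a fixed nonzero multiple of $\nu$. Thus $\hat\sigma$ is the restriction of the linear map induced by $\sigma$ on $H^2$. This map preserves the integral lattice, which spans the real form of $\h$ on which $P$ is positive definite. Hence $c=1$.

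So $\kappa(V)$ does not depend on the identification $R_V\simeq R$. Now (a) follows from \eqref{eq:kappaW}. For (b), apply Theorem \ref{thm:main} to $V=W^k$, with the identification twisted by $\sigma$.
\end{proof}

\subsection{On the hypotheses}

\begin{remark}
Theorem \ref{thm:main} fails for principal $f$, where the bracket on $S_f$ is zero. The vertex algebra freely generated by an element $u$ of weight $2$ with $[u_\lambda u]=\lambda^3$ has the $C_2$-algebra of the principal slice of $\mf{sl}_2$. It is neither conformal nor commutative, so it is not $W^k(\mf{sl}_2,f)$ for any $k$.
\end{remark}

\begin{remark}
Theorem \ref{thm:levi}(b) fails at the critical level. Adjoin freely to $V^{-h^\vee}(\g)$ a Virasoro element $L$ with $[L_\lambda a]=(\partial+\lambda)a$ for $a\in\g$. The resulting vertex algebra has $C_2$-algebra $\C[\g]\otimes\C[L]$. It is conformal, so its center is trivial, and $V^{-h^\vee}(\g)$ cannot be a tensor factor.
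\end{remark}

\begin{remark}
For the pairs \eqref{eq:list}, Proposition \ref{prop:free} still holds, but $\mc H^2\neq0$ and our argument does not apply. We expect that Theorem \ref{thm:main} remains true for these pairs when $V$ is conformal, but we have no proof.
\end{remark}

\appendix
\section{Acyclicity of a relative de Rham complex}

Here we prove the general statement used in Corollary \ref{cor:dR}.

\begin{lemma}\label{lem:app}
Let $\mu\colon M\to X$ be a smooth morphism of smooth affine varieties, and let $m\geq0$. Suppose that for each $c=0,\dots,m+1$ we have $\widetilde H^j(\mu^{-1}(x))=0$ for all $j\leq m-c$ and all $x$ outside a closed subset of codimension $>c$. Then the complex
$$\mc K\colon\quad\C[X]\to\Omega^0_{M/X}\to\Omega^1_{M/X}\to\cdots\,,$$
with $\C[X]$ in degree $-1$, is exact in degrees $\leq m$.
\end{lemma}
\begin{proof}
This is a bounded complex of flat $\C[X]$-modules. Let $b$ be minimal with $H^b(\mc K)\neq0$, and suppose that $b\leq m$. Let $\mf p$ be an associated prime of $H^b(\mc K)$, of height $c$, with residue field $\Bbbk$. Over the regular local ring $\C[X]_{\mf p}$ we have
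$$H^b\,\mathrm{RHom}(\Bbbk,\mc K_{\mf p})=\Hom(\Bbbk,H^b(\mc K)_{\mf p})\neq0\,.$$
By the self-duality of the Koszul resolution of $\Bbbk$, the left-hand side is $H^{b-c}(\mc K\otimes\Bbbk)$. In particular, $b-c\geq-1$, so $c\leq m+1$.

Choose a countable algebraically closed field $\Bbbk_0\subset\C$ over which $\mu$, $\mf p$ and the closed subsets in the hypothesis are defined. Let $x$ be a complex point of the subvariety defined by $\mf p$ that is generic over $\Bbbk_0$. The complexes $\mc K\otimes\Bbbk$ and $\mc K\otimes\C_x$ are obtained from the same complex over $\Bbbk_0(x)$ by extension of scalars. Hence $H^{b-c}(\mc K\otimes\C_x)\neq0$. By the algebraic de Rham theorem \cite{Gro66}, this space is $\widetilde H^{b-c}(\mu^{-1}(x))$. But $b-c\leq m-c$, and $x$ lies in no closed subset of codimension $>c$ defined over $\Bbbk_0$. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{BDSHK19}

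\bibitem[ACET23]{ACET23} F. Ambrosio, G. Carnovale, F. Esposito, L. Topley, \emph{Universal filtered quantizations of nilpotent Slodowy slices}, arXiv:2005.07599.

\bibitem[Ara12]{Ara12} T. Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. 270 (2012).

\bibitem[Ara15]{Ara15} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[Ara18]{Ara18} T. Arakawa, \emph{Chiral algebras of class $\mc S$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem[ACKL17]{ACKL17} T. Arakawa, T. Creutzig, K. Kawasetsu, A. Linshaw, \emph{Orbifolds and cosets of minimal $W$-algebras}, Comm. Math. Phys. 355 (2017).

\bibitem[AM21]{AM21} T. Arakawa, A. Moreau, \emph{Arc spaces and chiral symplectic cores}, Publ. RIMS 57 (2021).

\bibitem[BDSHK19]{BDSHK19} B. Bakalov, A. De Sole, R. Heluani, V.G. Kac, \emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology}, Jpn. J. Math. 14 (2019).

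\bibitem[BDSK20]{BDSK20} B. Bakalov, A. De Sole, V.G. Kac, \emph{Computation of cohomology of Lie conformal and Poisson vertex algebras}, Selecta Math. 26 (2020).

\bibitem[BDSK21]{BDSK21} B. Bakalov, A. De Sole, V.G. Kac, \emph{Computation of cohomology of vertex algebras}, Jpn. J. Math. 16 (2021).

\bibitem[Bou20]{Bou20} E. Bouaziz, \emph{Poisson vertex cohomology and Tate Lie algebroids}, arXiv:2008.08442.

\bibitem[BW92]{BW92} P. Bowcock, G.M.T. Watts, \emph{On the classification of quantum $W$-algebras}, Nucl. Phys. B 379 (1992).

\bibitem[BN26]{BN26} D. Butson, S. Nair, \emph{On the deformation theory of chiral quantizations}, arXiv:2606.27341.

\bibitem[Cra03]{Cra03} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).

\bibitem[CL22]{CL22} T. Creutzig, A. Linshaw, \emph{Trialities of $W$-algebras}, Camb. J. Math. 10 (2022).

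\bibitem[DLP88]{DLP88} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).

\bibitem[DSK05]{DSK05} A. De Sole, V.G. Kac, \emph{Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. 254 (2005).

\bibitem[DSK06]{DSK06} A. De Sole, V.G. Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. 1 (2006).

\bibitem[DSK13]{DSK13} A. De Sole, V.G. Kac, \emph{The variational Poisson cohomology}, Jpn. J. Math. 8 (2013).

\bibitem[FF90]{FF90} B. Feigin, E. Frenkel, \emph{Quantization of the Drinfeld--Sokolov reduction}, Phys. Lett. B 246 (1990).

\bibitem[GG02]{GG02} W.L. Gan, V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[GL76]{GL76} H. Garland, J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).

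\bibitem[GMS04]{GMS04} V. Gorbounov, F. Malikov, V. Schechtman, \emph{Gerbes of chiral differential operators II}, Invent. Math. 155 (2004).

\bibitem[Gro66]{Gro66} A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966).

\bibitem[KRW03]{KRW03} V.G. Kac, S.-S. Roan, M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003).

\bibitem[KW04]{KW04} V.G. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).

\bibitem[KO68]{KO68} N. Katz, T. Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968).

\bibitem[Kos63]{Kos63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[LNS12]{LNS12} M. Lehn, Y. Namikawa, Ch. Sorger, \emph{Slodowy slices and universal Poisson deformations}, Compos. Math. 148 (2012).

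\bibitem[Li05]{Li05} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[Los10]{Los10} I. Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Los22]{Los22} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022).

\bibitem[Nam11]{Nam11} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011).

\bibitem[Pre02]{Pre02} A. Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170 (2002).

\bibitem[Slo80]{Slo80} P. Slodowy, \emph{Four lectures on simple groups and singularities}, Comm. Math. Inst. Rijksuniv. Utrecht 11 (1980).

\end{thebibliography}

\end{document}
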